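\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\dbar}{\bar\partial}
\newcommand{\db}{\bar\partial_b}
\newcommand{\dbs}{\bar\partial_b^*}
\newcommand{\dbt}{\bar\partial_{b,t}^*}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\bT}{\mathbf T}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Rre}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{A short proof of closed range for $\bar\partial_b$ on weakly $Y(q)$ CR manifolds}
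\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Coacalle and Raich that $\db$ has closed range on $(0,q)$-forms on a compact, orientable, embedded CR manifold of hypersurface type satisfying weak $Y(q)$. We obtain both the $L^2$ theory and the weighted Sobolev theory, the latter for a class of norms that contains theirs. The basic estimate is proved only along weakly null sequences, so the weight matters only near the characteristic set. The argument needs neither the sharp G{\aa}rding inequality nor elliptic regularization, and a single lemma gives the regularity of the harmonic forms, the complex Green operator, and the canonical solutions.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we give a simpler proof of the two main theorems of Coacalle and Raich \cite{CoRa21}. Their theorems say that, under the geometric condition called weak $Y(q)$, the tangential Cauchy--Riemann operator has closed range on $(0,q)$-forms in $L^2$ and in Sobolev spaces, and that the associated Green operators are continuous. Throughout, $M\subset\C^N$ is a smooth, compact, orientable CR submanifold of hypersurface type and real dimension $2n-1$, and $q$ is fixed with $1\le q\le n-2$. The manifold need not be pseudoconvex, and it need not bound a domain.

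For pseudoconvex boundaries, closed range is due to Shaw \cite{Sha85}, Boas and Shaw \cite{BoSh86}, and Kohn \cite{Koh86}, whose proof is microlocal. Nicoara \cite{Nic06} treated pseudoconvex-oriented submanifolds of any codimension when $n\ge3$. Baracco \cite{Bar12} reached $n=2$ by a complexification method, later extended in \cite{BaTu20}; see also the survey \cite{BiSt17}. Harrington and Raich removed pseudoconvexity, first under a more restrictive version of weak $Y(q)$ \cite{HaRa11}, and then under the present version for boundaries in Stein manifolds \cite{HaRa15}. Coacalle and Raich combined the latter condition with the microlocal norms of \cite{Nic06,Rai10,HaRa11}.

The microlocal proofs, including the version for abstract manifolds in \cite{KhRa20}, have a common design. A norm is built from a special covering and from cutoffs that depend on a large parameter $t$. The adjoint of $\db$ in this norm is computed, and the sharp G{\aa}rding inequality is applied on two cones. Sobolev estimates then come from elliptic regularization and induction on the Sobolev index. In \cite{CoRa21} the regularization is carried out twice, once for the harmonic forms and once for the Green operator.

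We keep two ideas from this work. The first is to use Kohn's weights $\pm t|z|^2$ \cite{Koh73}, with a separate choice of sign on each half of the characteristic set, as in \cite{Nic06,HaRa11}. The second is the partial integration by parts of \cite{HaRa15}, which we reprove in Lemma \ref{lem:twisted}. None of the other machinery is needed, and we use no lemma from these papers.

The argument runs as follows. We conjugate $\db$ by the weight, so that all adjoints are unweighted, and we test the resulting operator on weakly null sequences. Along such a sequence, compact errors vanish in the limit, and so do all zero order errors whose symbols vanish on the characteristic set. Their dependence on $t$ is therefore irrelevant. One integration by parts serves both halves of the characteristic set, and a double commutator gives the sign of the term containing the totally real derivative. This proves the basic estimate, and closed range follows at once. For regularity, we show that a solution that is not in $H^s$ produces a weakly null sequence violating the basic estimate.

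These devices are borrowed from other parts of analysis. The sequences are those of Weyl's criterion for the essential spectrum. Lemma \ref{lem:negligible} is a form of the localization principle for defect measures \cite{Ger91,Tar90}. The double commutator identity is the one behind the IMS localization formula \cite{CFKS87}. The regularity proof follows Agmon's method of bounded weights \cite{Agm82}, with decay in frequency in place of decay in space.

Section \ref{sec:defs} fixes notation, and Section \ref{sec:pseudo} introduces the norms. The basic estimate is proved in Section \ref{sec:basic}. Sections \ref{sec:weighted} and \ref{sec:unweighted} contain the proofs of Theorems \ref{thm:weighted} and \ref{thm:unweighted}, respectively. In Section \ref{sec:examples} we check that the norm of \cite{CoRa21} is one of ours. The results are as follows.

\begin{thm}\label{thm:unweighted}
Suppose that $M$ satisfies weak $Y(q)$, and let $p\in\{q,q+1\}$.
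\begin{enumerate}
\item Both $\db:L^2_{0,p-1}(M)\to L^2_{0,p}(M)$ and its adjoint $\dbs$ have closed range.
\item On $L^2_{0,q}(M)$, the Kohn Laplacian $\Box_b=\db\dbs+\dbs\db$ has closed range and a finite dimensional kernel, and the complex Green operator $G_q$ exists and is bounded.
\item The canonical solution operators $\dbs G_q$, $G_q\dbs$, $\db G_q$, and $G_q\db$ are bounded in $L^2$.
\item If $\alpha\in L^2_{0,p}(M)$ is $\db$-closed and orthogonal to the harmonic $(0,p)$-forms, then $\db u=\alpha$ has a solution with $\|u\|\le C\|\alpha\|$, where $C$ does not depend on $\alpha$.
\item The Szeg\H{o} projections $I-\dbs\db G_q$ and $I-\dbs G_q\db$ are bounded on $L^2_{0,q}(M)$ and $L^2_{0,q-1}(M)$, respectively.
\end{enumerate}
\end{thm}

The two conditions on $\alpha$ in (4) are necessary for solvability; they are left implicit in \cite{CoRa21}. As usual, a densely defined operator such as $G_q\db$ is identified with its bounded extension.

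The second theorem concerns the \emph{admissible} inner products $(\cdot,\cdot)_t$ of Definition \ref{defn:admissible}, which exist for every $t\geq0$ and are equivalent to the standard one. We write $\dbt$, $\Box_{b,t}$, $\cH^q_t$, and $G_{q,t}$ for the corresponding adjoint, Laplacian, harmonic space, and Green operator. When an unbounded operator $X$ is considered on $H^s$, its domain consists of the $u\in H^s\cap\Dom X$ with $Xu\in H^s$.

\begin{thm}\label{thm:weighted}
Suppose that $M$ satisfies weak $Y(q)$. There are numbers $T_s\geq0$, $s\ge0$, with $T_0=0$, such that the following statements hold for every admissible inner product with parameter $t\ge T_s$.
\begin{enumerate}[i.]
\item For $p=q,q+1$, the operators $\db:H^s_{0,p-1}(M)\to H^s_{0,p}(M)$ and $\dbt:H^s_{0,p}(M)\to H^s_{0,p-1}(M)$ have closed range.
\item $\Box_{b,t}$ has closed range on $H^s_{0,q}(M)$.
\item $\cH^q_t$ is a finite dimensional subspace of $H^s_{0,q}(M)$.
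\item $G_{q,t}$ exists and is bounded on $H^s_{0,q}(M)$.
\item The operators $\dbt G_{q,t}$, $G_{q,t}\dbt$, $\db G_{q,t}$, and $G_{q,t}\db$ are bounded in $H^s$.
\item The projections $I-\dbt\db G_{q,t}$ and $I-\dbt G_{q,t}\db$ are bounded on $H^s_{0,q}(M)$ and $H^s_{0,q-1}(M)$, respectively.
\end{enumerate}
\end{thm}

Since $T_0=0$, the $L^2$ statements hold for all $t\geq0$.

\section{Definitions and Notation}\label{sec:defs}

\subsection{CR manifolds and $\db$}
The bundle $T^{1,0}M=\C TM\cap T^{1,0}\C^N$ has rank $n-1$ and carries the induced metric $\langle L,L'\rangle=\sum_a Lz_a\,\overline{L'z_a}$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the unweighted $L^2$ inner product and norm on forms. Since $M$ is orientable, there is a global purely imaginary vector field $T$ complementary to $T^{1,0}M\oplus T^{0,1}M$.

Let $L_1,\dots,L_{n-1}$ be a local orthonormal frame of $T^{1,0}M$, with dual frame $\omega_1,\dots,\omega_{n-1}$. Vector fields act on the coefficients of a form in the basis $\bar\omega^J$. The operators $e_j=\bar\omega_j\wedge$ are constant matrices in this basis, and
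\begin{equation}\label{eq:car}
e_je_k^*+e_k^*e_j=\delta_{jk},\qquad \db=\sum_j e_j\bar L_j+\text{terms of order zero}.
\end{equation}
On $(0,q)$-forms, $\sum_je_je_j^*=q$.

First order operators are given their maximal domains in $L^2$. We use Friedrichs' lemma \cite{Fri44}: for a first order differential operator on a closed manifold, smooth sections are dense in the maximal domain in the graph norm. Hence Hilbert space adjoints are formal adjoints with maximal domains. Both facts persist when a pseudodifferential operator of order zero is added.

\subsection{The Levi form}
The Levi matrix $c=(c_{jk})$ is the Hermitian matrix defined by
\[
[L_j,\bar L_k]=c_{jk}T \mod T^{1,0}M\oplus T^{0,1}M .
\]
Its eigenvalues are $\mu_1\le\dots\le\mu_{n-1}$. A real $(1,1)$-vector field $\Upsilon=i\sum b_{jk}\bar L_j\wedge L_k$ is described by the Hermitian matrix $b=(b_{jk})$. We put $\tr\Upsilon=\tr b$ and $\cL(\Upsilon)=\sum b_{jk}c_{kj}$, and we write $0\le\Upsilon\le I$ when $0\le b\le I$. In this notation the condition of \cite{HaRa15,CoRa21} reads as follows.

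\begin{defn}
$M$ satisfies \emph{weak $Z(p)$} if there is a smooth real $(1,1)$-vector field $\Upsilon_p$ such that, at every point,
\[
0\le\Upsilon_p\le I,\qquad \mu_1+\dots+\mu_p\ge\cL(\Upsilon_p),\qquad \tr\Upsilon_p\ne p .
\]
\emph{Weak $Y(q)$} means that weak $Z(q)$ and weak $Z(n-1-q)$ both hold.
\end{defn}

We assume weak $Y(q)$ from now on, and we set
\[
\Upsilon^+=\Upsilon_q,\qquad \Upsilon^-=I-\Upsilon_{n-1-q}.
\]
Then $0\le\Upsilon^\pm\le I$, and $q-\tr\Upsilon^\pm$ never vanishes. For $t\ge0$, define
\[
\tau^\pm=t\sgn(q-\tr\Upsilon^\pm),\qquad \phi^\pm=\tau^\pm|z|^2 .
\]
We treat $\tau^\pm$ as constants. If $M$ is disconnected they are only locally constant, which affects nothing below. By compactness, there is $c_0>0$ with
\begin{equation}\label{eq:gain}
\tau^\pm(q-\tr\Upsilon^\pm)\ge c_0t .
\end{equation}

To any $\Upsilon$ we attach the Hermitian endomorphism of $(0,q)$-forms
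\[
h_\Upsilon=\sum_{j,k}c_{kj}(e_je_k^*-b_{jk}),
\]
which does not depend on the frame. Diagonalizing $c$ at a point shows that its eigenvalues are $\sum_{j\in J}\mu_j-\cL(\Upsilon)$, where $|J|=q$. For $\Upsilon^-$, these equal $\cL(\Upsilon_{n-1-q})-\sum_{j\notin J}\mu_j$. Writing $h^\pm=h_{\Upsilon^\pm}$, we conclude that
\begin{equation}\label{eq:sign}
h^+\ge0,\qquad h^-\le0 .
\end{equation}

\section{Pseudodifferential Operators and Norms}\label{sec:pseudo}

\subsection{Pseudodifferential operators}
Let $\Psi^r$ denote the classical pseudodifferential operators of order $r$ on $\bigoplus_p\Lambda^{0,p}M$, and let $\sigma$ denote the principal symbol. We use the elementary calculus \cite{Shu01}. In particular, operators of negative order are compact, and $[\Psi^r,X]\subset\Psi^{r+r'-1}$ if $X\in\Psi^{r'}$ has scalar principal symbol. We also use Seeley's theorem \cite{See67}: if $X\in\Psi^r$, $r>0$, is elliptic, self-adjoint, and positive definite, then $X^s\in\Psi^{rs}$ and $\sigma(X^s)=\sigma(X)^s$ for all real $s$.

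Fix a connection Laplacian $\Delta\ge0$ that preserves degrees. Set $\Lambda=(1+\Delta)^{1/2}$ and $\|f\|_s=\|\Lambda^sf\|$. For real $\tau$, let
\[
\db^\tau=e^{-\tau|z|^2/2}\,\db\, e^{\tau|z|^2/2},\qquad
D_\tau=\db^\tau+(\db^\tau)^*:L^2_{0,q}\to L^2_{0,q-1}\oplus L^2_{0,q+1}.
\]
All the $D_\tau$ have the same principal symbol and the same domain $V=\Dom\db\cap\Dom\dbs$. By \eqref{eq:car},
\[
\sigma(D_0)^*\sigma(D_0)=\sum_j|\sigma(\bar L_j)|^2\,I .
\]
This vanishes exactly on the characteristic set $\Sigma\subset T^*M\setminus0$, the annihilator of $T^{1,0}M\oplus T^{0,1}M$. The symbol $\sigma(T)$ is real and does not vanish on $\Sigma$, so $\Sigma$ is the union of the two sets $\Sigma^\pm=\Sigma\cap\{\pm\sigma(T)>0\}$.

\begin{defn}
A sequence $u_m\in V$ is \emph{singular} if $u_m\to0$ weakly in $L^2$ and $\|D_0u_m\|$ is bounded.
\end{defn}

\begin{lemma}\label{lem:negligible}
If $B\in\Psi^0$ and $\sigma(B)=0$ on $\Sigma$, then $\|Bu_m\|\to0$ for every singular sequence.
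\end{lemma}

\begin{proof}
Let $X=\Lambda^{-1}D_0$ and $\delta>0$. By compactness of the cosphere bundle, the symbol of $\delta+C_\delta X^*X-B^*B$ on $(0,q)$-forms is positive definite if $C_\delta$ is large. Quantizing its square root, we can write this operator as $S^*S$ plus a compact operator. Thus
\[
\|Bu_m\|^2\le\delta\|u_m\|^2+C_\delta\|Xu_m\|^2+o(1).
\]
The bounded sequence $D_0u_m$ tends weakly to $0$, so $\|Xu_m\|\to0$. Now let $\delta\to0$.
\end{proof}

The operators to which we apply this lemma arise as commutators.

\begin{lemma}\label{lem:commutator}
Let $X\in\Psi^1$ satisfy $\sigma(X)=0$ on $\Sigma$, and let $U\in\Psi^0$ have scalar principal symbol. Then the principal symbol of $[U,X]\in\Psi^0$ vanishes at each point of $\Sigma$ near which $\sigma(U)$ is constant.
\end{lemma}

\begin{proof}
If the local symbol of $U$ is $u_0I+u_{-1}+\cdots$, then
$\sigma([U,X])=\frac1i\{u_0,\sigma(X)\}+[u_{-1},\sigma(X)]$. Both terms vanish at such a point.
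\end{proof}

Finally, we fix degree preserving operators $P^\pm\in\Psi^0$, independent of $t$. Their principal symbols are scalar, equal to $1$ near $\Sigma^\pm$, and supported in $\{\pm\sigma(T)>0\}$.

\subsection{Norms}

\begin{defn}\label{defn:admissible}
An inner product $(f,g)_t=(Ff,g)$ on $L^2$ forms is \emph{admissible}, with parameter $t\geq0$, if $F\in\Psi^0$ preserves degrees and $\sigma(F)$ is a positive scalar function that equals $e^{-\phi^\pm}$ near $\Sigma^\pm$.
\end{defn}

For example, we may take
\[
(f,f)_t=\|e^{-\phi^+/2}P^+f\|^2+\|e^{-\phi^-/2}(I-P^+)f\|^2 .
\]
When $t=0$ we may also take $F=I$.

Any such $F$ is self-adjoint, positive, and elliptic, hence bounded below. By Seeley's theorem, the operator
\[
W=(\Lambda F\Lambda)^{1/2}\Lambda^{-1}
\]
and its inverse lie in $\Psi^0$. Moreover, $W^*W=F$ and $\sigma(W)=\sigma(F)^{1/2}$. So $W$ is a unitary map from $(L^2,(\cdot,\cdot)_t)$ onto $(L^2,(\cdot,\cdot))$, and it is an isomorphism of every $H^s$.

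\subsection{$\db$ and its adjoints}
The map $W$ carries $\db$ to $d_t=W\db W^{-1}$, and it carries $\dbt$ to the \emph{unweighted} adjoint $d_t^*$. Put
\[
\cD_t=d_t+d_t^*:L^2_{0,q}\to L^2_{0,q-1}\oplus L^2_{0,q+1},\qquad D_\pm=D_{\tau^\pm}.
\]
The next lemma is all that we need to know about the weighted adjoint.

\begin{lemma}\label{lem:model}
The operator $\cD_t-D_\pm$ has order zero, and its principal symbol vanishes on $\Sigma^\pm$. In particular, $\cD_t-D_0$ has order zero and $\Dom\cD_t=V$.
\end{lemma}

\begin{proof}
The symbol of $U=e^{\phi^\pm/2}W$ equals $1$ near $\Sigma^\pm$, and
\[
d_t-\db^{\tau^\pm}=e^{-\phi^\pm/2}[U,\db]W^{-1}.
\]
Apply Lemma \ref{lem:commutator} to this operator, and then take adjoints.
\end{proof}

\section{The Basic Estimate}\label{sec:basic}

\begin{prop}\label{prop:basic}
There are constants $c_1,C_1>0$ with the following property. For every $t\ge0$, every admissible inner product with parameter $t$, and every singular sequence with $\|u_m\|=1$,
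\[
\liminf_{m\to\infty}\|\cD_tu_m\|^2\ge c_1t-C_1 .
\]
\end{prop}

The proof rests on two lemmas. Let
\[
\theta=\tfrac12\sum_a(z_a\,d\bar z_a-\bar z_a\,dz_a),
\]
restricted to $M$. This form is purely imaginary, so $\theta(T)$ is a real function. Fix a symmetric first order differential operator $\bT$ on $(0,q)$-forms with principal symbol $\sigma(T)I$.

\begin{lemma}\label{lem:twisted}
Let $\Upsilon$ be smooth with $0\le\Upsilon\le I$. There is a constant $C$ such that, for all real $\tau$ and all smooth $(0,q)$-forms $f$,
\begin{equation}\label{eq:twisted}
\Rre\big(h_\Upsilon(\bT+\tau\theta(T))f,f\big)+\tau\big((q-\tr\Upsilon)f,f\big)\le C\big(\|D_\tau f\|^2+\|f\|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
The commutators of $\bT$ and $D_\tau$ with a function have order zero and do not depend on $\tau$. By a partition of unity $\sum\zeta_\nu^2=1$, we may therefore assume that $f$ is supported in a fixed compact subset of a frame patch.

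For a vector field $X$, put $\nabla_X=X+\tau\theta(X)$, and let $Z_j=\nabla_{\bar L_j}$. Since $\theta(\bar L_j)=\frac12\bar L_j|z|^2$, the operator $\db^\tau$ differs from $Z=\sum e_jZ_j$ by a zero order term independent of $\tau$. Since $\theta$ is imaginary, $Z_k^*=-\nabla_{L_k}+\rho_k$, where the function $\rho_k$ is independent of $\tau$.

We write $\cE$ for any sum of terms $(aZ_jf,f)$, $(aZ_j^*f,f)$, and $(af,f)$ in which the smooth matrices $a$ do not depend on $\tau$. By \eqref{eq:car},
\[
\|Zf\|^2+\|Z^*f\|^2=\sum_j\|Z_jf\|^2+\sum_{j,k}\big(e_je_k^*[Z_j,Z_k^*]f,f\big).
\]
Two integrations by parts give
\[
(b_{jk}Z_jf,Z_kf)=(b_{jk}Z_k^*f,Z_j^*f)-\big(b_{jk}[Z_j,Z_k^*]f,f\big)+\cE .
\]
Hence
\begin{equation}\label{eq:identity}
\|Zf\|^2+\|Z^*f\|^2=\cN+\sum_{j,k}\big((e_je_k^*-b_{jk})[Z_j,Z_k^*]f,f\big)+\cE,
\end{equation}
where
\[
\cN=\sum_{j,k}\big((\delta_{jk}-b_{jk})Z_jf,Z_kf\big)+\sum_{j,k}(b_{jk}Z_k^*f,Z_j^*f).
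\]

Now $[\nabla_X,\nabla_Y]=\nabla_{[X,Y]}+\tau\,d\theta(X,Y)$ and $d\theta=\sum dz_a\wedge d\bar z_a$. Therefore
\[
[Z_j,Z_k^*]=[\nabla_{L_k},\nabla_{\bar L_j}]+\bar L_j\rho_k=c_{kj}\nabla_T+\tau\delta_{jk}+\cdots,
\]
where the dots are a combination of $Z_l$, $Z_l^*$, and $1$ with coefficients independent of $\tau$. Also, $\bT-T$ has order zero. So the real part of the sum in \eqref{eq:identity} is the left side of \eqref{eq:twisted}, up to the real part of a term $\cE$.

It remains to show that $|\cE|\le\cN+C\|f\|^2$. Because $b^2\le b$ and $(I-b)^2\le I-b$,
\[
\sum_l\Big\|\sum_j(\delta_{jl}-b_{jl})Z_jf\Big\|^2+\sum_l\Big\|\sum_jb_{lj}Z_j^*f\Big\|^2\le\cN .
\]
One more integration by parts gives
\[
(aZ_lf,f)=\Big(a\sum_j(\delta_{jl}-b_{jl})Z_jf,f\Big)+\Big(af,\sum_jb_{lj}Z_j^*f\Big)+O(\|f\|^2),
\]
and this is $O(\cN^{1/2}\|f\|+\|f\|^2)$ uniformly in $\tau$. The same bound holds for $(aZ_l^*f,f)$, which is the conjugate of $(a^*Z_lf,f)$ up to $O(\|f\|^2)$. Thus $|\cE|\le\cN+C\|f\|^2$.
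\end{proof}

The second lemma takes the place of the sharp G{\aa}rding inequality.

\begin{lemma}\label{lem:positive}
Let $A\in\Psi^1$ be symmetric with positive scalar principal symbol, and let $h\ge0$ be a smooth Hermitian endomorphism. If the smooth forms $v_m$ tend weakly to $0$ in $L^2$, then $\liminf\Rre(hAv_m,v_m)\ge0$.
\end{lemma}

\begin{proof}
Choose a symmetric $B_0\in\Psi^{1/2}$ with symbol $\sigma(A)^{1/2}$, so that $A-B_0^2\in\Psi^0$. Next choose a symmetric $B_1\in\Psi^{-1/2}$ with symbol $\frac12\sigma(A)^{-1/2}\sigma(A-B_0^2)$. Then $B=B_0+B_1$ satisfies $A-B^2\in\Psi^{-1}$. In the identity
\[
hB^2+B^2h=2BhB+[[h,B],B],
\]
the double commutator lies in $\Psi^{-1}$, because $\sigma(B)$ is scalar. Hence $\Rre(hAv_m,v_m)=(hBv_m,Bv_m)+o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:basic}]
By density we may take the $u_m$ smooth. Below, $C$ is independent of $t$, of $F$, and of the sequence, while $o(1)$ refers to $m\to\infty$ with $t$ and $F$ fixed.

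Let $v_m^\pm=P^\pm u_m$. The operators
\[
I-P^+-P^-\qquad\text{and}\qquad D_\pm P^\pm-P^\pm\cD_t=[D_\pm,P^\pm]+P^\pm(D_\pm-\cD_t)
\]
have order zero. Their symbols vanish on $\Sigma$, by the choice of $P^\pm$ and Lemmas \ref{lem:commutator} and \ref{lem:model}. Lemma \ref{lem:negligible} then gives
\begin{equation}\label{eq:split}
\|v_m^+\|^2+\|v_m^-\|^2\ge\tfrac12-o(1),\qquad \|D_\pm v_m^\pm\|^2\le C\|\cD_tu_m\|^2+o(1).
\end{equation}

Fix a symmetric $A\in\Psi^1$ on $(0,q)$-forms, independent of $t$, whose symbol is a positive scalar equal to $|\sigma(T)|$ on $\supp\sigma(P^+)\cup\supp\sigma(P^-)$. Then $(\bT\mp A)P^\pm$ has order zero and does not depend on $t$. Write
\[
h^\pm\big(\bT+\tau^\pm\theta(T)\big)v_m^\pm=(\pm h^\pm)\big(A\pm\tau^\pm\theta(T)\big)v_m^\pm+h^\pm(\bT\mp A)P^\pm u_m .
\]
The last term has norm at most $C$. By \eqref{eq:sign}, Lemma \ref{lem:positive} applies to the first term on the right, and so
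\[
\Rre\big(h^\pm(\bT+\tau^\pm\theta(T))v_m^\pm,v_m^\pm\big)\ge-C-o(1).
\]
Lemma \ref{lem:twisted}, with $\Upsilon=\Upsilon^\pm$ and $\tau=\tau^\pm$, and \eqref{eq:gain} now yield
\[
c_0t\|v_m^\pm\|^2\le C\|D_\pm v_m^\pm\|^2+C+o(1).
\]
Add these two inequalities and use \eqref{eq:split}.
\end{proof}

\section{The Proof of Theorem \ref{thm:weighted}}\label{sec:weighted}

After conjugation by $W$, it suffices to prove the theorem for $d_t$ and the unweighted inner product. We write
\[
d=d_t,\qquad \cD=\cD_t,\qquad \Box=dd^*+d^*d,\qquad \cH=\ker\cD,
\]
and we let $\Pi_\cH$ be the orthogonal projection onto $\cH$.

\subsection{Closed range and continuity of the Green operator in $L^2$}\label{subsec:L2}
Since $d^2=0$,
\[
L^2_{0,q}=\cH\oplus\overline{\Ran d}\oplus\overline{\Ran d^*},
\]
and $\cD$ acts on these three summands as $0$, $d^*$, and $d$. Consequently, $\Ran\cD=\Ran d^*\oplus\Ran d$ in $L^2_{0,q-1}\oplus L^2_{0,q+1}$. Likewise $\cD^*(\alpha,\beta)=d\alpha+d^*\beta$, with domain $\Dom d\oplus\Dom d^*$, and $\Box=\cD^*\cD$.

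A closed, densely defined operator has closed range if and only if its adjoint does \cite[Theorem 1.1.1]{Hor65}. So the following are equivalent:
\begin{enumerate}[(a)]
\item $\cD$ has closed range and finite dimensional kernel;
\item $d$ has closed range in $L^2_{0,q}$ and in $L^2_{0,q+1}$, and $\ker d/\Ran d$ is finite dimensional in degree $q$.
\end{enumerate}

Suppose that (a) fails. Then $\cD$ is not bounded below on the orthogonal complement of any finite dimensional subspace, so we can choose inductively an orthonormal sequence $u_m\in V$ with $\cD u_m\to0$. This sequence is singular, which contradicts Proposition \ref{prop:basic} if $t>C_1/c_1$. Thus (a) and (b) hold for large $t$. But (b) is unchanged by conjugation, so it is a property of $\db$ itself. Hence (a) and (b) hold for every $t\geq0$ and every admissible inner product.

By (a), $\|u\|\le C\|\cD u\|$ on $V\cap\cH^\perp$. The self-adjoint operator $\Box=\cD^*\cD$ therefore has range $\cH^\perp$ and a bounded inverse $G$ there. We set $G=0$ on $\cH$. The operator $\cD G=(d^*G,dG)$ is bounded, because $\|\cD Gf\|^2=(f,Gf)$. So is $d^*dG$, because the decomposition
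\begin{equation}\label{eq:hodge}
f=\Pi_\cH f+dd^*Gf+d^*dGf
\end{equation}
is orthogonal.

Let $\Pi$ be the orthogonal projection onto $\Ran\cD$. For $y\in L^2_{0,q-1}\oplus L^2_{0,q+1}$, let $Ky$ be the unique element of $V\cap\cH^\perp$ with $\cD Ky=\Pi y$. Then $K$ is bounded. Since $\cD^*(y-\Pi y)=0$, we have $\Box Ky=\cD^*y$ for $y\in\Dom\cD^*$. It follows that
\begin{equation}\label{eq:K}
G\cD^*=K,\qquad \cD G\cD^*=\Pi\qquad\text{on }\Dom\cD^* .
\end{equation}
Thus $Gd$ and $Gd^*$ are the components of $K$, and $d^*Gd$ is a component of $\Pi$. This proves the theorem for $s=0$.

\subsection{A regularity lemma}
Fix $s>0$. For $\ve>0$, define
\[
J_\ve=(1+\ve\Lambda^s)^{-1},\qquad R_\ve=\Lambda^sJ_\ve=(\Lambda^{-s}+\ve)^{-1}.
\]
These operators are bounded on every Sobolev space, and $\|J_\ve\|\le1$ on $L^2$. By the spectral theorem, $\|R_\ve w\|$ increases to $\|w\|_s\in[0,\infty]$ as $\ve\to0$, for each $w\in L^2$.

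For $X\in\Psi^r$, put $X^\sharp=\Lambda^s[X,\Lambda^{-s}]\in\Psi^{r-1}$. Multiplying $[X,R_\ve^{-1}]=[X,\Lambda^{-s}]$ by $R_\ve$ on both sides gives
\begin{equation}\label{eq:R}
XR_\ve=R_\ve X-J_\ve X^\sharp R_\ve .
\end{equation}
Let $\kappa$ be the larger of the $L^2$ operator norms of $D_0^\sharp$ and $(D_0^*)^\sharp$. It depends on $s$ but not on $t$ or $F$. Choose $T_s$ so that
\[
c_1T_s-C_1>9\kappa^2 .
\]

\begin{lemma}\label{lem:regularity}
Let $t\ge T_s$, $u\in L^2_{0,q}$, and $g\in L^2_{0,q-1}\oplus L^2_{0,q+1}$. If $\cD u-g\in H^s$ and $\cD^*g\in H^s$, then $u\in H^s$ and $g\in H^s$.
\end{lemma}

\begin{proof}
Suppose not. Then $N_\ve=\|R_\ve u\|+\|R_\ve g\|\to\infty$ as $\ve\to0$. Put $u_\ve=R_\ve u/N_\ve$ and $g_\ve=R_\ve g/N_\ve$, so that $\|u_\ve\|+\|g_\ve\|=1$. Since $\Lambda^{-s}R_\ve=J_\ve$, both families tend to $0$ in $H^{-s}$, and hence weakly in $L^2$.

By hypothesis, $R_\ve(\cD u-g)$ and $R_\ve\cD^*g$ stay bounded in $L^2$. By Lemma \ref{lem:model}, the operators $\cD^\sharp-D_0^\sharp$ and $(\cD^*)^\sharp-(D_0^*)^\sharp$ have order $-1$, so they are compact. Therefore \eqref{eq:R} gives
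\[
\|\cD u_\ve-g_\ve\|\le\kappa\|u_\ve\|+o(1),\qquad \|\cD^*g_\ve\|\le\kappa\|g_\ve\|+o(1).
\]
It follows that
\[
\|g_\ve\|^2=(g_\ve-\cD u_\ve,g_\ve)+(u_\ve,\cD^*g_\ve)\le2\kappa\|u_\ve\|\,\|g_\ve\|+o(1),
\]
and so $\|g_\ve\|\le2\kappa\|u_\ve\|+o(1)$. Hence $\|u_\ve\|$ stays away from $0$ as $\ve\to0$, and $\|\cD u_\ve\|\le3\kappa\|u_\ve\|+o(1)$. Along any sequence $\ve\to0$, the unit vectors $u_\ve/\|u_\ve\|$ form a singular sequence. Proposition \ref{prop:basic} then gives $c_1t-C_1\le9\kappa^2$, contrary to the choice of $T_s$.
\end{proof}

\subsection{Regularity of the harmonic forms, the Green operator, and the canonical solutions}
Let $t\ge T_s$. By the closed graph theorem, an operator that is bounded in $L^2$ and maps $H^s$ into $H^s$ is bounded in $H^s$. We apply Lemma \ref{lem:regularity} three times.
\begin{itemize}
\item Take $u\in\cH$ and $g=0$. This shows that $\cH\subset H^s$, which is (iii).
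\item For $f\in H^s$, take $u=Gf$ and $g=\cD u$. Then $\cD^*g=f-\Pi_\cH f\in H^s$. So $G$ and $\cD G$ preserve $H^s$.
\item For $y\in H^s$, take $u=Ky$ and $g=\Pi y-y$. Then $\cD u-g=y$ and $\cD^*g=0$. So $K$ and $\Pi$ preserve $H^s$.
\end{itemize}
In view of \eqref{eq:K}, this proves (iv), (v), and the assertion about $I-d^*Gd$ in (vi).

For the other projection in (vi), let $f\in H^s$, $x=dd^*Gf$, and $\beta=dGf$. We know that $\beta\in H^s$ and $dx=0$, and \eqref{eq:hodge} shows that $x+d^*\beta\in H^s$. By \eqref{eq:R},
\[
dR_\ve x=-J_\ve d^\sharp R_\ve x,\qquad R_\ve d^*\beta=d^*R_\ve\beta+J_\ve(d^*)^\sharp R_\ve\beta .
\]
Moving $d^*$ across the inner product gives $|(R_\ve x,R_\ve d^*\beta)|\le C\|R_\ve x\|\,\|\beta\|_s$, with $C$ independent of $\ve$. Hence
\[
\|R_\ve x\|^2=\big(R_\ve x,R_\ve(x+d^*\beta)\big)-(R_\ve x,R_\ve d^*\beta)\le\|R_\ve x\|\big(\|x+d^*\beta\|_s+C\|\beta\|_s\big).
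\]
Thus $x\in H^s$, and so $(I-d^*dG)f=\Pi_\cH f+x\in H^s$.

Finally, let $X$ be one of the five operators in (i) and (ii). On its closed $L^2$ range, $X$ has a right inverse among $d^*G$, $dG$, $Gd^*$, $Gd$, and $G$, and all of these preserve $H^s$. The range of $X$ on $H^s$ is therefore the intersection of $H^s$ with its $L^2$ range, which is closed in $H^s$. This completes the proof. \qed

\section{Proof of Theorem \ref{thm:unweighted}}\label{sec:unweighted}

The standard inner product is admissible with $t=0$. So (1), (2), (3), and (5) are the case $s=t=0$, $F=I$ of Theorem \ref{thm:weighted}, and they use nothing beyond Section \ref{subsec:L2}. In (4), the hypotheses say that $\alpha$ lies in the closure of the range of $\db$, and this range is closed. We may take $u=\dbs G_q\alpha$ if $p=q$, and $u=G_q\dbs\alpha$ if $p=q+1$. \qed

\section{Examples}\label{sec:examples}

We check that Theorem \ref{thm:weighted} applies to the norm used in \cite{CoRa21}. The square of that norm is
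\[
\sum_\nu\Big(\|e^{-\phi^+/2}\tilde\zeta_\nu\Psi^+_{\nu,t}\zeta_\nu f\|^2+\|\tilde\zeta_\nu\Psi^0_{\nu,t}\zeta_\nu f\|^2+\|e^{-\phi^-/2}\tilde\zeta_\nu\Psi^-_{\nu,t}\zeta_\nu f\|^2\Big),
\]
with the same functions $\phi^\pm$ as ours. Here $\sum\zeta_\nu^2=1$, and $\tilde\zeta_\nu$ is a cutoff in a small chart that equals $1$ on $\supp\zeta_\nu$. The operators $\Psi^\pm_{\nu,t}$ and $\Psi^0_{\nu,t}$ are Fourier multipliers of order zero in that chart. Their principal symbols satisfy $(\psi_\nu^+)^2+(\psi_\nu^0)^2+(\psi_\nu^-)^2=1$, and $\psi_\nu^\pm=1$ on a cone about $\Sigma^\pm$. The expression above is therefore $(Ff,f)$ for a degree preserving $F\in\Psi^0$ with
\[
\sigma(F)=\sum_\nu\zeta_\nu^2\Big((\psi^+_\nu)^2e^{-\phi^+}+(\psi^0_\nu)^2+(\psi^-_\nu)^2e^{-\phi^-}\Big).
\]
This is a positive scalar that equals $e^{-\phi^\pm}$ near $\Sigma^\pm$, so the inner product is admissible. The Sobolev norms of \cite{CoRa21} are equivalent to $\|\cdot\|_s$. Hence Theorem \ref{thm:weighted} contains \cite[Theorem 1.2]{CoRa21}.

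If the Levi form is positive semidefinite, we may take $\Upsilon^+=0$ and $\Upsilon^-=I$ for every $1\le q\le n-2$, and then $\phi^\pm=\pm t|z|^2$. In this case the argument proves the closed range theorem of \cite{Nic06}.

\end{document}
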